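# A short proof that a convex nonagon forces an empty hexagon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heule and Scheucher proved by a very large computation that every 30 points in general position in the plane contain an empty convex hexagon. We give a short, computer-free proof of a weaker statement: every set containing a convex 9-gon contains an empty convex hexagon. This theorem is due to Gerken, and its earlier proofs need either a 34-page case analysis or a SAT solver. We do not recover the exact constant 30.

## 1. Introduction

All point sets are finite and planar, with no three points collinear. A *k-gon* of a set S is a set of k points of S in convex position. It is a *k-hole* if its convex hull contains no other point of S. Let g(k) and h(k) be the least numbers of points that force a k-gon and a k-hole, respectively.

### Previous results

Overmars [O] found 29 points with no 6-hole. Heule and Scheucher [HS] proved that h(6) = 30, using about 17,300 CPU hours and 180 terabytes of certificates. Subercaseaux et al. [S+] verified the reduction to SAT in Lean. I know of no proof of h(6) ≤ 30 that avoids such a computation.

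The other proofs that h(6) is finite all start from a large convex polygon.

| Source | Bound on h(6) | Method |
|---|---|---|
| Nicolás [N] | g(25) | by hand |
| Gerken [G] | g(9) | by hand, 34 pages of cases |
| Valtr [V] | g(15) | short proof by hand |
| Scheucher [S] | g(9) | a lemma of Valtr, then SAT with 6.2 GB of certificates |

The proof of an announced bound h(6) ≤ g(8) has gaps, as its author reports in [KK].

### What is proved here

**Theorem 1 (Gerken).** *Every set that contains a 9-gon contains a 6-hole.*

The Erdős–Szekeres theorem, in the form g(k) ≤ $\binom{2k-5}{k-2}+1$ for k ≥ 5 [TV], then gives h(6) ≤ 1717. The refinement of Norin and Yuditsky [NY], as evaluated in [KK, Table 1], gives h(6) ≤ 1178.

The main step is the following statement.

**Theorem 2.** *Let S have no 6-hole, and let its convex hull have α ≥ 5 vertices. Suppose these vertices form the only α-gon of S. Then at most three points remain after the first two convex layers of S are removed.*

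**What is new.** The proof of Theorem 1 is new. To my knowledge it is the first short computer-free proof with Gerken's constant 9. It assumes no earlier result about holes. Theorem 2 also strengthens Valtr's key lemma, which excludes a fourth layer but allows five points in the third.

**What is not achieved.** This is not a simpler proof of h(6) = 30 at full strength. It simplifies the proof of the best bound known without a computer, and does not lower that bound. Since g(9) ≥ 129 [ES], Theorem 1 alone cannot give 30.

**Credit and method.** The use of a minimal polygon, its convex layers, sectors and exchanges of convex chains comes from [G, N, V]. Projecting from a point inside the third layer comes from [V]. Our addition is a way of counting. We charge the points of the outer layer to the edges of the second layer. Ordinary edges cost one point on average, and exceptional edges, called gaps, cost at most two. A Hall-type inequality then produces an edge of cost zero between consecutive gaps.

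## 2. Conventions and two basic lemmas

Polygons are convex, oriented clockwise, and identified with their vertex sets. Two points p, q count as a polygon, and as a 2-hole, with edges pq and qp.

Write $u<_x v$ if x lies strictly to the left of the directed line uv. A point x *sees* an edge uv if $u<_x v$.

Let x lie outside a polygon Q. Then $<_x$ is the angular order of the points of conv Q around x. The edges that x sees form a path, the *view* of x. The view is increasing for $<_x$ and runs from the first point of conv Q to the last. It consists of the points y for which the segment xy meets conv Q only in y.

The *ear* of Q at an edge is the set of points that see this edge and no other. Equivalently, they see this edge and neither of its neighbours.

Throughout Sections 2–5, S satisfies the hypotheses of Theorem 2. We use the following notation.

- A is the set of hull vertices of S, and α = |A|.
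- B is the set of hull vertices of S∖A, and β = |B|.
- I = S∖(A∪B), and C is the set of hull vertices of I.

Every polygon of S other than A has fewer than α vertices. In particular, β < α.

**Lemma 1 (ears).** *Let (X,Y) be (A,B) or (B,C). Let H ⊂ conv Y be a j-hole, 2 ≤ j ≤ 5, that shares an edge pq with Y. Then the ear of H at pq contains at most 5−j points of X. For j = 3, the triangle H need not be empty.*

*Proof.* Put T = S ∩ conv X. Suppose the ear contains a set U of 6−j points of X. The points of U are extreme in T. Every vertex of H lies on an edge of H other than pq, and the line of that edge supports H∪U. So H∪U is a hexagon.

A further point of S inside this hexagon lies outside H and sees no edge of H other than pq. It therefore sees pq, so it belongs to X. This is impossible, because the points of X are extreme in T. Hence H∪U is a 6-hole, a contradiction.

If H is a nonempty triangle, replace its third vertex by a point of S inside it nearest to the line pq. This gives a 3-hole with a larger ear. ∎

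The case j = 2 says that each edge of Y is seen by at most three points of X.

Suppose Y itself is a j-hole, where 3 ≤ j ≤ 5. Every point of X outside the ears of Y sees at least two edges. Double counting gives

$$2|X|\le 3j+j(5-j)=j(8-j).\tag{1}$$

**Lemma 2 (exchange).** *Let Q be a polygon in S∖A, and take a path on its boundary with t ≥ 2 distinct vertices. Then at least t+1 points of A see an edge of this path.*

*Proof.* Take the t vertices together with the points of A that see no edge of the path. The line of each path edge supports this set, and the points of A are extreme. So the set is a polygon other than A, and has fewer than α vertices. ∎

## 3. Charging the outer layer to the edges of B

Assume β ≥ 3. Number the vertices $b_i$ of B clockwise, modulo β, and put $e_i=b_ib_{i+1}$.

For b ∈ B, let V(b) be the set of points of A that see both edges at b. Each of these edges is seen by at most three points of A. By Lemma 2, at least four points see one or the other. Hence

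$$|V(b)|\le 2.\tag{2}$$

For an edge e = bb′ of B and points l, r ∈ I, define

$$W(e;l,r)=\{a\in A:\ b<_a b',\quad b<_a l,\quad r<_a b'\}.$$

These are the points of A beyond e that lie to the right of the directed line lb and to the left of the directed line rb′.

A *marking* of consecutive edges of B assigns to each edge $e_i$ a pair $(l_i,r_i)$ of points of I. Write $W_i=W(e_i;l_i,r_i)$. A vertex $b_i$ between two marked edges is a *clash* if $l_i<_{b_i}r_{i-1}$. The *cost* of the marking is the size of the union of the sets $W_i$ and the sets V(b) at the clashes.

**Lemma 3 (covering).**

*(a) Every marking of all the edges of B has cost α.*

*(b) Let 1 ≤ s ≤ β−2 and Z ⊂ I. Let Q be the hull polygon of $(B\setminus\{b_1,\dots,b_s\})\cup Z$. Suppose its boundary from $b_0$ to $b_{s+1}$ is $b_0,z_1,\dots,z_m,b_{s+1}$, with m ≥ 1. Then every marking of $e_0,\dots,e_s$ with $l_0=z_1$ and $r_s=z_m$ has cost at least m+3.*

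*Proof.* We first show that a point a ∈ A is counted in the cost if it sees consecutive marked edges $e_i,\dots,e_j$ and

$$b_i<_a l_i,\qquad r_j<_a b_{j+1}.\tag{3}$$

Take the last k in [i,j] with $b_k<_a l_k$, and put $b=b_{k+1}$. If $r_k<_a b$, then $a\in W_k$. Otherwise k < j, a ∈ V(b), and $l_{k+1}<_a b<_a r_k$. Since a ∈ V(b), the ray from a through b continues to a point a′ in the interior of conv B. Then $l_{k+1}<_b a'<_b r_k$. These three points lie in the interior angle at b, where $<_b$ is transitive. So b is a clash, and a is counted.

(a) Let $e_i,\dots,e_j$ be the view of a on B. Then $b_i$ is the first point of conv B for $<_a$ and $b_{j+1}$ is the last. So (3) holds.

(b) By Lemma 2, it suffices to show that a is counted whenever it sees an edge of the path $b_0,z_1,\dots,z_m,b_{s+1}$. Choose a generic point x of that edge. The segment from x to a meets conv Q only in x. It therefore leaves conv B through an edge $e_k$ that is not an edge of Q, so 0 ≤ k ≤ s.

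Let [i,j] ⊂ [0,s] be the maximal interval containing k such that a sees $e_i,\dots,e_j$. If i > 0, then $b_i$ is the first point of conv B for $<_a$, so $b_i<_a l_i$. If i = 0, then $b_0<_a x$, and both $b_0$ and x lie in the view of a on Q. That view therefore contains the edge $b_0z_1$, so $b_0<_a z_1=l_0$. The second half of (3) is symmetric. ∎

Suppose both ends of an edge e = bb′ of B see an edge f = cc′ of C. Then cbb′c′ is a convex quadrilateral. It is a hole, since it lies in conv B and beyond f. Write W(e;f) for W(e;c,c′). Call the pair (e,f) *backed* if zcbb′c′ is a convex pentagon for some z ∈ I.

**Lemma 4 (local costs).** *Let e be an edge of B.*

*(a) |W(e;c,c)| ≤ 2 for every c ∈ I.*

*(b) If both ends of e see an edge f of C, then |W(e;f)| ≤ 1. If (e,f) is backed, then W(e;f) is empty.*

*(c) If $b_{i-1},b_i,b_{i+1}$ all see f, then $W(e_{i-1};f)\cup W(e_i;f)\subset V(b_i)$.*

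*Proof.* For (a), apply Lemma 1 to the triangle cbb′.

For (b), apply it to the hole cbb′c′. If the pair is backed, replace z by a point of I∖{c,c′} in the triangle zcc′ nearest to the line cc′. The pentagon becomes a 5-hole, and its ear at e contains W(e;f).

For (c), write f = cc′. The pentagon $c\,b_{i-1}b_ib_{i+1}c'$ is a hole. A point of either set that is not in $V(b_i)$ would lie in the ear of this hole at $e_{i-1}$ or at $e_i$. ∎

## 4. Gaps and runs

In this section |I| ≥ 2. The view of a vertex of B means its view on C, unless stated otherwise.

For an edge f of C, let $J_f$ be the set of vertices of B that see f. It is a path of one, two or three consecutive vertices, and it is not all of B. An edge of B is a *gap* if it lies in no $J_f$.

**Lemma 5.** *Let bb′ be an edge of B.*

*(a) Suppose b and b′ both see f. Then b sees every edge before f in the view of b′, and b′ sees every edge after f in the view of b.*

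*(b) If bb′ is a gap, then the view of b ends at the vertex where the view of b′ begins.*

*Proof.* Let c be a vertex of C, with incoming edge f⁻ and outgoing edge f⁺. Suppose a supporting line of C at c has b and b′ strictly on its outer side. Draw this line horizontally, with C below it.

In the upper half-plane, the points seeing f⁻ form an angle at c adjacent to the leftward ray. Those seeing f⁺ form an angle adjacent to the rightward ray. The ray cb′ is clockwise from the ray cb. Hence:

- if b′ sees f⁻, then so does b;
- if b sees f⁺, then so does b′.

For (a), apply this to the line of f at either endpoint, and repeat along the view.

For (b), take a vertex c nearest to the line bb′, and the line through c parallel to bb′. Each of b, b′ sees at least one of f⁻, f⁺, and they see no common edge. So b sees f⁻ but not f⁺, and b′ sees f⁺ but not f⁻. ∎

### Labellings

A *labelling* of consecutive edges of B gives each of them a label, which is an edge of C seen by both of its ends. We require that, at each vertex b between two labelled edges, the incoming label equals or precedes the outgoing label in the view of b.

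Suppose each of the edges lies in $J_f$ for some f in a family F. Then a labelling by members of F exists: give bb′ the first member of F in the view of b′. By Lemma 5(a), b also sees this label.

Regard a labelling as a marking, with the label cc′ as the pair (c,c′). A clash occurs only between two edges with the same label. Such pairs of edges are disjoint, since $|J_f|\le3$. Each pair, together with its clash, costs at most 2 by Lemma 4(c) and (2). Every other edge costs at most 1 by Lemma 4(b). Thus

$$\text{a labelling of }k\text{ edges has cost at most }k.\tag{4}$$

If there were no gap, we could label all of B, and Lemma 3(a) would give α ≤ β. So there is a gap.

Deleting the gaps splits the cycle B into paths, which we call *runs*. There are as many runs as gaps. Each $J_f$ lies in one run, so different runs see disjoint sets of edges of C.

By (4), a run with r vertices has a labelling of cost at most r−1. Call the run *cheap* if it has a labelling of cost at most r−2.

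Label every run at least cost. Mark each gap bb′ by (c,c), where c is the vertex from Lemma 5(b). This creates no clash, because c is the last point of I for $<_b$ and the first for $<_{b'}$. Each gap costs at most 2 by Lemma 4(a). Lemma 3(a) now gives our main inequality:

$$\boxed{\ \alpha\le\beta+\#\{\text{runs that are not cheap}\}.\ }\tag{5}$$

### Finding cheap runs

**Lemma 6.** *Let e = bb′ be an edge of a run, and let (e,f) be backed. The run is cheap unless one of the following holds:*

*(L) f is first in the view of b, and the predecessor of b sees f;*

*(R) f is last in the view of b′, and the successor of b′ sees f.*

*Proof.* Label e by f. Label each earlier edge of the run by the first edge in the view of its terminal vertex. Label each later edge by the last edge in the view of its initial vertex. By Lemma 5(a), this is a labelling.

If (L) and (R) both fail, no neighbour of e has the label f. In the count leading to (4), the edge e then costs 0 instead of 1, by Lemma 4(b). ∎

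**Lemma 7 (a Hall-type inequality).** *Let P be a path of s consecutive vertices of B, where 1 ≤ s ≤ β−2. Then fewer than s edges f of C satisfy $J_f\subset P$.*

*Proof.* Take a shortest counterexample $P=b_1,\dots,b_s$, and let F be the family of these edges. Every edge of P lies in some $J_f$ with f ∈ F. Otherwise, splitting P at that edge would give |F| ≤ s−2.

Let Q be the hull polygon of (B∖P)∪I, with boundary path $b_0,z_1,\dots,z_m,b_{s+1}$. Every member of F is an edge of Q, and so is an edge of the path $z_1,\dots,z_m$. Hence m ≥ s+1.

Label the s−1 edges of P by members of F. Mark $e_0$ by $(z_1,z_1)$ and $e_s$ by $(z_m,z_m)$.

The vertex $b_1$ sees $b_0z_1$ and sees no edge of B. So its view on Q is an initial part of the path $b_0,z_1,\dots,z_m,b_{s+1}$. Likewise, the view of $b_s$ on Q is a final part of this path. Hence neither $b_1$ nor $b_s$ is a clash. This includes the case s = 1, where the view is the whole path.

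The cost is therefore at most 2+(s−1)+2 ≤ m+2, contradicting Lemma 3(b). ∎

Taking s = 1 shows that **every $J_f$, and hence every run, has at least two vertices.**

Let P be a path in B. Let o ∈ I be a point that is not an endpoint of any edge of C seen from P. For b ∈ P, the segment from b to o enters conv C through an edge φ(b), which b sees. Call P *closed for o* if $J_{\varphi(b)}\subset P$ for every b ∈ P.

**Lemma 8.** *Suppose a run contains a nonempty path that has at most β−2 vertices and is closed for some o. Then the run is cheap.*

*Proof.* Fix o and take a shortest such path P. By Lemma 7, two vertices b, b′ of P have the same image f = cc′ under φ. They lie in the ear of the triangle occ′ at f. By Lemma 1, they are the only vertices of B in the angle coc′. So they are consecutive, say e = bb′, and (e,f) is backed by o. By Lemma 6 and symmetry, it suffices to exclude (L).

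Suppose (L) holds. The predecessor of b lies in $J_f\subset P$, so the part of P before b is nonempty. By minimality, that part is not closed. It therefore has a vertex u such that $J_{\varphi(u)}$ contains the whole path from u to b.

This path turns clockwise around o, and stays in a half-plane that does not contain o. So u lies to the left of the directed line ob. The same holds for the point x where the segment ou crosses φ(u). In other words, $x<_b o$.

The point x lies in the view of b, and the segment bo crosses f. Hence φ(u) equals or precedes f in that view. By (L), φ(u) = f. This puts a third vertex of B in the angle coc′, a contradiction. ∎

## 5. Proof of Theorem 2

Suppose |I| ≥ 4. We show that every run is cheap. Then (5) gives α ≤ β, a contradiction.

If I = C, then C is a 4-hole or a 5-hole. So Lemma 1 gives:

$$\text{if }I=C,\text{ each ear of }C\text{ contains at most one vertex of }B.\tag{6}$$

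**Case 1: there are at least two gaps.** Let R be a run and R′ another run. Since R′ has at least two vertices, |R| ≤ β−2.

If I ≠ C, choose o ∈ I∖C. If I = C, take two consecutive vertices of R′. They see a common edge, so by (6) one of them sees two adjacent edges of C. Let o be the common endpoint of these two edges. No vertex of R sees either of them.

In both cases o is not an endpoint of any edge seen from R. Each $J_f$ lies in a single run, so R is closed for o. By Lemma 8, R is cheap.

**Case 2: there is exactly one gap.** Let it be $e_0=b_0b_1$. By (5), β ≥ α−1 ≥ 4.

Let c be the vertex from Lemma 5(b), with predecessor c⁻ and successor c⁺ in C. Put f = cc⁺. The vertex $b_0$ sees c⁻c but not f, and $b_1$ sees f but not c⁻c. Every edge of C is seen by at least two consecutive vertices of B. So $b_{-1}$ sees c⁻c, and $b_2$ sees f.

We claim that $b_{-1}$ or $b_2$ lies on the same side of the line c⁻c⁺ as c.

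The vertices of B on that side form a path. This path contains $b_0$ or $b_1$, because the ray from c⁻ through c leaves conv B through $e_0$. If the claim fails, the path is contained in $\{b_0,b_1\}$. Then $b_{-1},c^-,c^+,b_2$ is a boundary path of the hull of $(B\setminus\{b_0,b_1\})\cup\{c^-,c^+\}$. Mark $e_{-1},e_0,e_1$ by

$$(c^-,c),\qquad(c,c),\qquad(c,c^+).$$

There is no clash, so the cost is at most 1+2+1 = 4. Lemma 3(b) says that it is at least 5. This proves the claim.

After a reflection, we may assume that $b_2$ lies on the same side as c. Since $b_1$ does not see c⁻c, the pentagon $c^-c\,b_1b_2c^+$ is convex. So $(e_1,f)$ is backed. Condition (L) fails because $b_0$ does not see f. If (R) also fails, the run is cheap by Lemma 6.

Suppose (R) holds. Then f is last in the view of $b_2$ and first in the view of $b_1$. By Lemma 5(a), both vertices see only f. By (6), there is a point o ∈ I∖C.

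For this o we have $\varphi(b_1)=\varphi(b_2)=f$. By Lemma 1, every other vertex b has φ(b) ≠ f, so $J_{\varphi(b)}$ avoids $b_1$ and $b_2$. Thus $b_3,\dots,b_\beta$ is a closed path with β−2 vertices. By Lemma 8, the run is cheap. ∎

## 6. Proof of Theorem 1

Suppose a set has a 9-gon but no 6-hole. Choose a 9-gon A whose hull contains the fewest points of the set, and let S consist of the points in that hull. Then S has no 6-hole, and A is its only 9-gon. The preceding sections apply with α = 9.

If β ≤ 2, take a line through two points of S that contains all of B. At least seven points of A lie off this line, so four lie on one side. Together with the two points on the line, they form a 6-hole. Hence 3 ≤ β ≤ 8.

By Theorem 2, |I| ≤ 3. In each of the four cases we obtain the contradiction α ≤ 8.

**|I| = 0.** Then B is a hole, and (1) gives 2α ≤ β(8−β) ≤ 16.

**|I| = 2.** Then C has two edges. So β ≤ 6 and there are at most two runs. By (5), α ≤ 8.

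**|I| = 3.** By (1), β ≤ 7. Since C has three edges, at most one run sees more than one edge. Any other run lies in an ear of the triangle C, and so has exactly two vertices. Its single edge is backed by the opposite vertex of C, so that run is cheap. By (5), α ≤ 8.

**|I| = 1.** Let I = {c}. Let $w_i$ be the number of points of A in the angle $b_ic\,b_{i+1}$. Then $\sum w_i=\alpha$, and $w_i\le2$ by Lemma 4(a).

Call three consecutive angles *narrow* if their sum is less than π. In that case c and the four corresponding vertices of B form a 5-hole. By Lemma 1, every point of A in the three angles sees the middle edge. So a narrow triple contains at most three points of A.

- If β ≤ 4, then α ≤ 2β ≤ 8.

- If β = 5 and some triple is narrow, then α ≤ 3+2+2. If no triple is narrow, any two consecutive angles sum to less than π, and so span a 4-hole. By Lemma 1, each of the two angles next to $b_ic\,b_{i+1}$ then contains at most one point of A that does not see $e_i$. Hence $w_{i-1}+w_i+w_{i+1}\le5$. Summing over i gives 3α ≤ 25.

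- If β = 6, each triple or its complement is narrow. Two of the three narrow triples have middle indices of the same parity, and these two cover five angles. So α ≤ 3+3+2.

- If β ≥ 7, note that four consecutive angles with sum less than π would give a 6-hole. So β = 7 and every triple is narrow. Again α ≤ 3+3+2.

This proves Theorem 1, and hence h(6) ≤ g(9). ∎
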